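\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calls}{\rightsquigarrow}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\Imp}{\mathrm{Improve}}
\newcommand{\Acc}{\mathrm{Accelerate}}

\title{Reachability in Bidirected One-Dimensional Pushdown Vector Addition Systems is Equivalent to Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pushdown system with one nonnegative counter is bidirected if each of its transitions can be undone. Reachability in such systems is known in program analysis as bidirected $D_k \odot D_1$ reachability, and its complexity has been open between PTime and PSpace. We prove that it is polynomial-time equivalent to solving mean-payoff games. In particular it belongs to $\mathrm{NP} \cap \mathrm{coNP}$, and it is in PTime if and only if mean-payoff games are. The upper bound allows counter updates written in binary, while the lower bound needs only unit updates and two stack symbols. Our algorithm also yields an analogue of a result of Bizi\`ere and Czerwi\'nski, who eliminate branching nonterminals from grammars with a counter. For bidirected systems we show that the resulting thin grammar can be taken of polynomial size, and that finding it amounts to solving polynomially many games.
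\end{abstract}

\section{Introduction}\label{sec:intro}

Many static analyses ask for a path in a graph along which two families of parentheses are both well matched. Typically one family describes procedure calls and returns, and the other describes writes to and reads from fields. This problem is undecidable~\cite{Reps00}. A standard remedy is to forget the kinds of parentheses in one family, which turns one of the two stacks into a counter. The resulting problem is called $D_k \odot D_1$ reachability. In automata theory it is the reachability problem for one-dimensional Pushdown Vector Addition Systems with States (1-PVASS).

The graphs produced by alias analyses are often \emph{bidirected}: each edge comes with an opposite edge that undoes it. Any other graph can be made bidirected at the price of over-approximating reachability. For a stack alone, bidirectedness brings the complexity down to almost linear time~\cite{CCP18}. For two counters it gives a polynomial-time algorithm when updates are unary~\cite{LZR21,KP22}, and for two stacks the problem stays undecidable~\cite{KP22}. It is natural to hope for a polynomial-time algorithm in the remaining case of one stack and one counter. We determine what such an algorithm would have to do.

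\paragraph*{Related research}
Kjelstr{\o}m and Pavlogiannis~\cite{KP22} showed that reachability in bidirected 1-PVASS is decidable, and gave a fast algorithm for the variant in which the counter is linearly bounded. The closest work to ours is that of Ganardi, Majumdar, Pavlogiannis, Sch\"utze and Zetzsche~\cite{GMPSZ22}. They proved decidability for any number of counters. For one counter they obtained a PSpace upper bound, and a polynomial-time algorithm when the stack height is polynomially bounded. To our knowledge PSpace is still the best upper bound, and no lower bound beyond PTime-hardness was known. Their algorithm combines a relaxation, in which the counter may become negative, with a saturation over least counter values. We use both ingredients. The difficulty is that the saturation can take exponentially many steps. Bidirected reachability for other kinds of storage is studied in~\cite{GMZ22}.

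Without bidirectedness, already coverability in 1-PVASS is PSpace-hard~\cite{EHLLLS21}. Its decidability is due to Leroux, Sutre and Totzke~\cite{LST15}. Bizi\`ere and Czerwi\'nski~\cite{BC25} proved that reachability is decidable by reducing it to the case of so-called thin grammars, which is covered by a theorem of Atig and Ganty~\cite{AG11}. The complexity of the thin case is investigated in~\cite{XF26}, and decidability in all dimensions is shown in~\cite{GKM25}.

Mean-payoff games~\cite{EM79} can be solved in $\mathrm{NP} \cap \mathrm{coNP}$~\cite{ZP96}, and even in $\mathrm{UP} \cap \mathrm{coUP}$, and parity games reduce to them~\cite{Jur98}. Whether they can be solved in polynomial time is a long-standing question.

\paragraph*{Our contribution}
We show that the two questions are the same.

\begin{theorem}\label{thm:equivalence}
Reachability in bidirected 1-PVASS and solving mean-payoff games are equivalent under polynomial-time Turing reductions. This holds for counter updates written in binary, and also for systems with updates in $\{-1,0,1\}$ and two stack symbols.
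\end{theorem}

The class $\mathrm{UP} \cap \mathrm{coUP}$ is closed under such reductions, so we obtain the following.

\begin{corollary}
Reachability in bidirected 1-PVASS is in $\mathrm{UP} \cap \mathrm{coUP}$. It is neither NP-hard nor PSpace-hard unless $\mathrm{NP} = \mathrm{coNP}$. It is in PTime if and only if mean-payoff games can be solved in polynomial time.
\end{corollary}

One step of the upper bound, the description of effects by residue classes, follows~\cite{BC25}. There, a nonterminal is called \emph{branching} if it can derive two copies of itself, and \emph{thin} otherwise. The insight of that paper is that branching helps. The effects of a branching nonterminal lie in one residue class, and its cycles can be moved to the place where they are needed. Hence, once the counter is high enough to start pumping, only the residue matters. The derivations that never get so high are treated by an exhaustive search, and the outcome is an equivalent thin grammar of triply-exponential size.

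In a bidirected system \emph{every} useful nonterminal is branching, so the residue argument applies to all of them at once. We treat the remaining derivations by games, and obtain a polynomial analogue of the construction from~\cite{BC25}.

\begin{theorem}\label{thm:thin}
Given a bidirected 1-PVASS and two of its states, one can compute a thin grammar whose reachability relation is the relation between counter values at these states, with an empty stack at both ends. The computation takes polynomial time with an oracle for mean-payoff games. Membership in the computed relation can then be tested in polynomial time.
\end{theorem}

Two observations make this possible. First, up to and including the value at which pumping starts, all runs between two given states have the same effect. We do not know these effects in advance, but we can discover them one by one, solving games in between. Second, the values at which pumping starts form the greatest solution of one more system of game-like inequalities.

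Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:overview} we state four lemmas and derive both theorems from them. The lemmas are proved in Sections~\ref{sec:far}--\ref{sec:hard}, and Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Bidirected systems}
A \emph{1-PVASS} has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, and finitely many transitions of three kinds. A \emph{counter transition} $(p,z,q)$ adds $z \in \Z$ to the counter. A \emph{push} $(p,a,q)$ puts $a \in \Gamma$ on the stack, and a \emph{pop} $(p,\bar a,q)$ removes $a$ from its top. Each of them moves from state $p$ to state $q$. The counter must stay in $\N$, and integers are written in binary. The system is \emph{bidirected} if $(p,z,q)$ is a transition exactly when $(q,-z,p)$ is, and $(p,a,q)$ is a transition exactly when $(q,\bar a,p)$ is. When defining a system we list only one transition of each such pair.

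A \emph{point} $p(n)$ consists of a state $p$ and a counter value $n \in \N$. For $x = p(n)$ and $k \in \N$ we write $x+k$ for $p(n+k)$. We write $x \sim y$ if there is a run from $x$ to $y$ that starts and ends with an empty stack. In a bidirected system $\sim$ is an equivalence relation. The \emph{reachability problem} asks whether $s(0) \sim t(0)$ for given states $s$ and $t$. Other source and target configurations can be handled by attaching two paths of fresh states that create them. Likewise, a transition that changes both the stack and the counter can be split in two.

\paragraph*{Facts and derivations}
We write $(p,q) \calls (p',q')$ if there are pushes $(p,a,p')$ and $(q,a,q')$ with the same symbol $a$. By the usual decomposition of runs along matching pushes and pops, $\sim$ is the least relation on points closed under the following rules.
\begin{itemize}
\item[(R0)] $x \sim x$.
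\item[(R1)] $p(n) \sim q(n+z)$ for each counter transition $(p,z,q)$, provided that $n, n+z \geq 0$.
\item[(R2)] If $x \sim y$ and $y \sim y'$, then $x \sim y'$.
\item[(R3)] If $(p,q) \calls (p',q')$ and $p'(n) \sim q'(m)$, then $p(n) \sim q(m)$.
\end{itemize}
A true statement $p(n) \sim q(m)$ is a \emph{fact} for the pair $(p,q)$, and $m-n$ is its \emph{effect}. A \emph{derivation} of a fact is a finite proof tree built from these rules.

\paragraph*{Grammars}
We consider context-free grammars whose terminals are integers. The \emph{reachability relation} of a nonterminal consists of the pairs $(n,m) \in \N^2$ such that the nonterminal derives a sequence with sum $m-n$ in which every prefix has sum at least $-n$. A nonterminal $X$ is \emph{branching} if it derives a word with two occurrences of $X$, and a grammar is \emph{thin} if it has no branching nonterminal~\cite{BC25}.

Rules (R0)--(R3) correspond to the grammar with nonterminals $X_{pq}$ and productions
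\[
X_{pp} \to 0, \qquad X_{pq} \to z, \qquad X_{pq} \to X_{pr} X_{rq}, \qquad X_{pq} \to X_{p'q'},
\]
where $(p,z,q)$ is a counter transition, $r \in Q$, and $(p,q) \calls (p',q')$. Let $E(p,q)$ be the set of sums of the terminal words derived from $X_{pq}$. Then $e \in E(p,q)$ if and only if $p(n) \sim q(n+e)$ for all sufficiently large $n$. In particular $E(q,p) = -E(p,q)$. Since $X_{pq}$ derives $X_{pq} X_{qp} X_{pq}$, it is branching.

\paragraph*{Pumpable points and low points}
A point $x$ is \emph{pumpable} if $x \sim x+d$ for some $d > 0$. The \emph{threshold} $\theta(p) \in \N \cup \{\infty\}$ is the least $n$ such that $p(n)$ is pumpable.

\begin{claim}\label{cl:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $x \sim y$, then $x+k \sim y+k$ for all $k \in \N$. Thus $p(n)$ is pumpable if and only if $n \geq \theta(p)$.
\item[(b)] If $x \sim y$, then $x$ is pumpable if and only if $y$ is.
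\item[(c)] A point is pumpable if and only if its class contains two points with the same state. In that case the class is infinite.
\item[(d)] If there is a push from $p$ to $p'$, then $\theta(p) \leq \theta(p')$.
\item[(e)] If $p(n) \sim q(m)$ and $\theta(p)$ is finite, then $\theta(q)$ is finite and
\[
\max(0,\theta(p)-n) = \max(0,\theta(q)-m).
\]
\end{enumerate}
\end{claim}

\begin{proof}
A run stays valid when the counter is raised, which gives (a). If $x \sim y$ and $x \sim x+d$, then $y \sim x \sim x+d \sim y+d$, which gives (b). Item (c) follows from (b) and from the observation that $x \sim x+d$ implies $x \sim x+kd$ for all $k \in \N$. For (d), apply (R3) with $(p,p) \calls (p',p')$. For (e), note that $p(n+k)$ is pumpable exactly when $q(m+k)$ is, and that the two sides give the least such $k \in \N$.
\end{proof}

A point $p(n)$ is \emph{low} if $n \leq \theta(p)$. So the low points are the non-pumpable points together with the first pumpable point of each state. A fact is \emph{low} if both its points are. We write $x \approx y$ if $x \sim y$ has a derivation that consists of low facts only.

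\begin{claim}\label{cl:nonpumpable}
If $x \sim y$ and $x$ is not pumpable, then $x \approx y$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:basic}(b) and (d), if the conclusion of a rule relates non-pumpable points, then so do its premises. Hence no derivation of $x \sim y$ contains a pumpable point.
\end{proof}

\paragraph*{Games and max-atoms}
A \emph{mean-payoff game} is played by two players who move a token along the edges of a finite directed graph. Each vertex belongs to one player, and edges carry integer weights written in binary. Solving the game means deciding whether the first player can make the lower limit of the average weight nonnegative.

We access games through an equivalent problem. A \emph{max-atom} is an inequality $x \leq \max(y,z)+k$, where $x,y,z$ are variables, not necessarily distinct, and $k \in \Z$ is written in binary.

\begin{theorem}[\cite{BNR10,MSS04}]\label{thm:maxatom}
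Deciding whether a finite set of max-atoms has a solution in $\Z$ is polynomial-time equivalent to solving mean-payoff games.
\end{theorem}

A \emph{max-system} is a finite set of inequalities $\alpha \leq \max(\beta,\gamma)$, in which each of $\alpha,\beta,\gamma$ is an integer or a variable plus an integer. We allow $\beta = \gamma$. A max-system translates into max-atoms: express constants relative to an extra variable that plays the role of $0$, and replace $\beta$ and $\gamma$ by fresh variables bounded from above by them. This preserves satisfiability, because solutions of max-atoms are invariant under adding a constant to all variables.

The integer solutions of a max-system are closed under pointwise maximum. Suppose that a max-system has a greatest solution, and that its values are known to lie between $0$ and $B$. Its value at $x$ is at least $v$ if and only if the system stays satisfiable after adding $v \leq x$. So the greatest solution can be computed by binary search, in time polynomial in the size of the system and in $\log B$, using an oracle for mean-payoff games. From now on ``the oracle'' always means this one.

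\section{Overview}\label{sec:overview}

Fix a bidirected 1-PVASS. We describe $\sim$ separately above and below the thresholds. Above them, branching makes nonnegativity of the counter irrelevant.

\begin{lemma}\label{lem:far}
Each set $E(p,q)$ is empty or of the form $e + d\Z$, and this description is computable in polynomial time. We have $\theta(p) < \infty$ if and only if $E(p,p) \neq \{0\}$. If $p(n)$ and $q(m)$ are pumpable, then $p(n) \sim q(m)$ if and only if $m-n \in E(p,q)$.
\end{lemma}

This lemma is the bidirected counterpart of the analysis far from the axes in~\cite{BC25}, and its substance also underlies~\cite{GMPSZ22}. The real work is below the thresholds, where applying the rules until nothing changes is too slow.

\begin{example}\label{ex:slow}
Take counter transitions $(p,-B,b)$, $(q,-B,b)$, $(p,1,\ell)$, $(q,1,r)$ and pushes $(\ell,a,p)$, $(r,a,q)$. Passing through $b$ gives $p(B) \sim q(B)$. For $n \geq 1$, the fact $p(n) \sim q(n)$ gives $\ell(n) \sim r(n)$ by (R3), and hence $p(n-1) \sim q(n-1)$. So $p(0) \sim q(0)$, but this takes $B$ nested uses of (R3).
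\end{example}

We say that $(n,m) \in \N^2$ \emph{covers} the pairs $(n+k,m+k)$ for $k \in \N$. A \emph{table} is a partial map $T \colon Q^2 \to \N^2$ such that $T(p,p) = (0,0)$ for all $p$, and $T(p,q) = (n,m)$ implies $p(n) \sim q(m)$. The table \emph{covers} a fact $p(n) \sim q(m)$ if $T(p,q)$ is defined and covers $(n,m)$. It is \emph{complete} if it covers $x \sim y$ whenever $x \approx y$.

\begin{lemma}\label{lem:table}
A complete table is computable in polynomial time with the oracle.
\end{lemma}

Completeness is defined in terms of the thresholds, but the algorithm behind Lemma~\ref{lem:table} does not know them. They are recovered afterwards.

\begin{lemma}\label{lem:thresholds}
Given a complete table, all thresholds are computable in polynomial time with the oracle.
\end{lemma}

For the lower bound we generalise Example~\ref{ex:slow}. Two recursive calls in a row both have to succeed, so together they need the maximum of two counter values.

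\begin{lemma}\label{lem:hard}
Given a finite set of max-atoms, one can compute in polynomial time a bidirected 1-PVASS with states $s$ and $t$ such that $s(0) \sim t(0)$ if and only if the set has no solution. The system has updates in $\{-1,0,1\}$ and two stack symbols.
\end{lemma}

These lemmas give both theorems.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Compute the sets $E(p,q)$, a complete table $T$, and the thresholds. We claim that $p(n) \sim q(m)$ holds if and only if
\begin{enumerate}
\item[(i)] $T(p,q)$ is defined and covers $(n,m)$, or
\item[(ii)] $n \geq \theta(p)$, $m \geq \theta(q)$ and $m-n \in E(p,q)$.
\end{enumerate}
Each condition is sufficient, by Claim~\ref{cl:basic}(a) and Lemma~\ref{lem:far}. Conversely, let $p(n) \sim q(m)$. If $p(n)$ is not pumpable, then (i) holds by Claim~\ref{cl:nonpumpable} and completeness. Otherwise both points are pumpable and (ii) holds. Both conditions can be checked in polynomial time.

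It remains to write them as a thin grammar with initial nonterminal $S$. If $T(p,q) = (n_0,m_0)$, we add the production $S \to (-n_0)\, m_0$. Suppose that both thresholds are finite and $E(p,q) = e + d\Z$ with $d \geq 0$. Then $d > 0$, as $e + E(p,p) \subseteq E(p,q)$. Let $e' \in \{0,\ldots,d-1\}$ be congruent to $e + \theta(p) - \theta(q)$ modulo $d$. Condition (ii) is expressed by
\[
S \to (-\theta(p))\; Y\; \theta(q), \qquad Y \to d\,Y \mid e'\,Z, \qquad Z \to (-d)\,Z \mid 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Theorem~\ref{thm:thin} reduces reachability with binary updates to mean-payoff games. Theorem~\ref{thm:maxatom} and Lemma~\ref{lem:hard} reduce mean-payoff games to reachability with unit updates and two stack symbols.
\end{proof}

\section{Proof of Lemma~\ref{lem:far}}\label{sec:far}

We first show that a nonempty set $E(p,q)$ is a coset of a subgroup of $\Z$. Since $X_{pq}$ derives $X_{pq} X_{qp} X_{pq}$ and $E(q,p) = -E(p,q)$, the set $E(p,q)$ contains $e_1 - e_2 + e_3$ whenever it contains $e_1$, $e_2$ and $e_3$. Therefore $E(p,q) - e$ is a subgroup for each $e \in E(p,q)$.

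To compute the cosets, find the nonterminals that derive a terminal word and delete all productions that mention any other nonterminal. For each remaining nonterminal $X$, compute the sum $e(X)$ of one word that it derives. Both tasks are done by the usual bottom-up procedure. It has at most $|Q|^2$ stages, and each stage at most doubles the largest absolute value, so the numbers have polynomially many bits.

Define the \emph{defect} of a production $Y \to \alpha$ as the sum of the terminals in $\alpha$ and of the values $e(Y')$ over the occurrences of nonterminals $Y'$ in $\alpha$, minus $e(Y)$. Let $X = X_{pq}$, and let $d$ be the greatest common divisor of the defects of all productions whose left-hand side is reachable from $X$. We claim that $E(p,q) = e(X) + d\Z$.

The sum of a word derived from $X$ equals $e(X)$ plus the defects of all productions used, which gives one inclusion. For the other, take a production $Y \to \alpha$ with $Y$ reachable from $X$. Then $X$ derives $uYv$ for some terminal words $u$ and $v$. We can complete $Y$ to a word with sum $e(Y)$. We can also apply $Y \to \alpha$ first and complete each nonterminal $Y'$ to a word with sum $e(Y')$. The two results differ by the defect of the production. So the subgroup $E(p,q) - e(X)$ contains all these defects, and hence contains $d\Z$.

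The threshold $\theta(p)$ is finite exactly when $E(p,p)$ has a positive element. As $E(p,p) = -E(p,p)$, this means that $E(p,p) \neq \{0\}$.

Finally, let $x = p(n)$ and $y = q(m)$ satisfy $x \sim x + d_1$ and $y \sim y + d_2$ with $d_1,d_2 > 0$. If $x \sim y$, then clearly $m-n \in E(p,q)$. If $m-n \in E(p,q)$, then for large $k$ we have
\[
x \sim x + k d_1 d_2 \sim y + k d_1 d_2 \sim y. \tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:table}}\label{sec:table}

Between two states there may be facts with infinitely many different effects, while a table stores only one. The following claim tells us which one to keep. We order $\N^2$ lexicographically, comparing first coordinates first.

\begin{claim}\label{cl:rigid}
Let $p(n) \sim q(m)$ be a low fact, and let $p(n') \sim q(m')$ be any fact with $(n',m') \lex (n,m)$. Then $(n',m')$ covers $(n,m)$. In particular the second fact is low, and all low facts for $(p,q)$ have the same effect.
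\end{claim}

\begin{proof}
Let $k = n - n' \geq 0$. We have to show that $m' + k = m$. Note that $p(n) \sim q(m'+k)$. If $p(n)$ is not pumpable, the equality follows from Claim~\ref{cl:basic}(c).

Otherwise $p(n)$ and $q(m)$ are both pumpable and low, so $n = \theta(p)$ and $m = \theta(q)$. Claim~\ref{cl:basic}(e), applied to the second fact, gives $k = \max(0, m-m')$. If $k > 0$ we are done. If $k = 0$, then $m' \geq m$, while $m' \leq m$ by the lexicographic inequality.
\end{proof}

The algorithm alternates two operations on tables. The first may change the stored effects, but makes only one derivation step. The second keeps the effects, but makes arbitrarily many steps.

\subsection{One step}

For pairs of natural numbers let
\[
(n,m) \circ (n',m') = (n + j - m,\; m' + j - n'), \qquad \text{where } j = \max(m,n').
\]
The \emph{candidates} of a table $T$ for $(p,q)$ are those of the following pairs that are defined:
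\begin{itemize}
\item $T(p,q)$;
\item $(\max(0,-z),\max(0,z))$ for each counter transition $(p,z,q)$;
\item $T(p,r) \circ T(r,q)$ for each $r \in Q$;
\item $T(p',q')$ whenever $(p,q) \calls (p',q')$.
\end{itemize}

\begin{claim}\label{cl:candidates}
If $(n,m)$ is a candidate for $(p,q)$, then $p(n) \sim q(m)$. If a fact $p(n) \sim q(m)$ is the conclusion of a rule whose premises are all covered by $T$, then some candidate for $(p,q)$ covers $(n,m)$.
\end{claim}

\begin{proof}
Only composition needs a comment. Let $T(p,r) = (n_1,m_1)$ and $T(r,q) = (n_2,m_2)$. These two facts can be raised so that they meet in a point $r(i)$ exactly when $i \geq j = \max(m_1,n_2)$. Rule (R2) then yields the pair $T(p,r) \circ T(r,q)$ with $i-j$ added to both coordinates.
\end{proof}

Let $\Imp(T)$ be the table that assigns to each pair of states its lexicographically least candidate, if there is any.

\subsection{Many steps with fixed effects}

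Let $T$ be a table with domain $D$. For $(p,q) \in D$ write $T(p,q) = (n_{pq}, n_{pq} + e_{pq})$. Consider the following max-system with variables $h_{pq}$ for $(p,q) \in D$. All pairs of states that occur in it range over $D$.
\begin{align*}
h_{pq} &\leq n_{pq}, \\
h_{pq} &\leq \max(0,-z) && \text{if $(p,z,q)$ is a counter transition and } z = e_{pq}, \\
h_{pq} &\leq \max(h_{pr},\, h_{rq} - e_{pr}) && \text{if } e_{pr} + e_{rq} = e_{pq}, \\
h_{pq} &\leq h_{p'q'} && \text{if } (p,q) \calls (p',q') \text{ and } e_{p'q'} = e_{pq}.
\end{align*}
Let $h^*_{pq}$ be the least $n$ for which $p(n) \sim q(n + e_{pq})$ is a fact. By rules (R1)--(R3) and Claim~\ref{cl:basic}(a), $h^*$ is a solution. Solutions are bounded from above and closed under maximum, so there is a greatest solution $h$, and
\[
0 \leq h^*_{pq} \leq h_{pq} \leq n_{pq}.
\]
Hence $h$ is computable in polynomial time with the oracle, and $p(h_{pq}) \sim q(h_{pq} + e_{pq})$ is a fact. Let $\Acc(T)$ be the table with domain $D$ and entries $(h_{pq}, h_{pq} + e_{pq})$.

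\begin{claim}\label{cl:closed}
Let $T' = \Acc(T)$. Suppose that a fact $p(n) \sim q(m)$ is the conclusion of a rule whose premises are all covered by $T'$. If $(p,q) \in D$ and $m - n = e_{pq}$, then $T'$ covers this fact.
\end{claim}

\begin{proof}
We need $n \geq h_{pq}$. For (R0) we have $h_{pp} = 0$. For (R1) the transition has $z = e_{pq}$, and $n \geq \max(0,-z) \geq h_{pq}$. For (R2), let $r$ be the middle state. The premises are covered, so their effects are $e_{pr}$ and $e_{rq}$, and these add up to $e_{pq}$. Moreover $n \geq h_{pr}$ and $n + e_{pr} \geq h_{rq}$, so the third inequality gives $n \geq h_{pq}$. For (R3) the premise has effect $e_{p'q'} = e_{pq}$, and $n \geq h_{p'q'} \geq h_{pq}$.
\end{proof}

\subsection{The algorithm}

Let $T_{\mathrm{id}}$ be the table defined only on the pairs $(p,p)$, and let
\[
T_0 = \Acc(T_{\mathrm{id}}), \qquad T_{i+1} = \Acc(\Imp(T_i)).
\]
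The algorithm returns $T_{|Q|^2}$. An application of $\Imp$ produces only numbers bounded by twice the largest old entry or by the largest update, and $\Acc$ increases no number. So all entries have polynomially many bits, and the algorithm runs in polynomial time with the oracle.

Neither operation removes an entry or makes it lexicographically larger. By Claim~\ref{cl:rigid}, a low fact that is covered at some moment therefore stays covered. Call a pair $(p,q)$ \emph{settled} in a table if its entry is a low fact, or equivalently if the table covers some low fact for $(p,q)$. Settled pairs stay settled, and a complete table stays complete.

\begin{claim}\label{cl:progress}
If $T_i$ is not complete, then $T_{i+1}$ has more settled pairs than $T_i$.
\end{claim}

\begin{proof}
Take a derivation that consists of low facts and whose conclusion is not covered by $T_i$. It contains a fact $p(n) \sim q(m)$ that is not covered, although all its premises are.

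Suppose that $(p,q)$ is settled in $T_i$. By Claim~\ref{cl:rigid}, the entry $T_i(p,q)$ has effect $m-n$. As $T_i$ is an output of $\Acc$, Claim~\ref{cl:closed} shows that our fact is covered, a contradiction. So $(p,q)$ is not settled in $T_i$.

By Claim~\ref{cl:candidates}, some candidate of $T_i$ covers $(n,m)$. Hence $T_{i+1}(p,q)$ is defined and $T_{i+1}(p,q) \lex (n,m)$. By Claim~\ref{cl:rigid} this entry is a low fact, so $(p,q)$ is settled in $T_{i+1}$.
\end{proof}

There are only $|Q|^2$ pairs, and at least one is settled in $T_0$. So $T_{|Q|^2}$ is complete. \qed

\section{Proof of Lemma~\ref{lem:thresholds}}\label{sec:thresholds}

Let $T$ be a complete table. By Lemma~\ref{lem:far} we can compute the set $F$ of states with a finite threshold. Consider the following max-system with variables $u(p)$ for $p \in F$. All states that occur in it range over $F$.
\begin{align}
u(p) &\leq u(p') && \text{if there is a push from $p$ to $p'$}, \label{eq:push} \\
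u(p) &\leq \max(n,\; u(q) + n - m) && \text{if $(n,m)$ is a candidate of $T$ for $(p,q)$}. \label{eq:cand}
\end{align}
Candidates are facts, so by Claim~\ref{cl:basic}(d) and (e) the restriction of $\theta$ to $F$ is a solution.

\begin{claim}\label{cl:greatest}
Every integer solution $u$ satisfies $u(p) \leq \theta(p)$ for all $p \in F$.
\end{claim}

\begin{proof}
Suppose that $\delta = \max_{p \in F} (u(p) - \theta(p))$ is positive, and let
\[
M = \{\, p(\theta(p)) \mid p \in F,\; u(p) - \theta(p) = \delta \,\}.
\]
This is a nonempty finite set of points, all of them low and pumpable. We show that
\begin{equation}\label{eq:star}
x \in M \text{ and } x \sim y \quad \Longrightarrow \quad y \in M \text{ and } x \approx y.
\end{equation}
This gives a contradiction, because the class of a pumpable point is infinite.

We use induction on a derivation of $x \sim y$. For (R0) there is nothing to prove, and for (R2) we apply the induction hypothesis to the first premise and then to the second. So assume that the last rule is (R1) or (R3). Write $x = p(n)$ and $y = q(m)$, so that $n = \theta(p)$.

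In the case of (R3), we first check that its premise satisfies $p'(n) \approx q'(m)$. By Claim~\ref{cl:basic}(d) we have $\theta(p') \geq n$. If $\theta(p') > n$, we use Claim~\ref{cl:nonpumpable}. If $\theta(p') = n$, then $p' \in F$, and \eqref{eq:push} gives $u(p') \geq u(p) = \theta(p') + \delta$. Thus $p'(n) \in M$, and we use the induction hypothesis. As $T$ is complete, it covers the premise.

Rule (R1) has no premises. So for both rules, Claim~\ref{cl:candidates} provides a candidate $(n-k,m-k)$ for $(p,q)$ with $k \geq 0$. The point $y$ is pumpable, so $q \in F$ and $m \geq \theta(q)$. Inequality~\eqref{eq:cand} for this candidate reads
\[
n + \delta = u(p) \leq \max(n-k,\; u(q) + n - m).
\]
The left-hand side exceeds $n-k$, and therefore
\[
\delta \leq u(q) - m \leq u(q) - \theta(q) \leq \delta.
\]
It follows that $m = \theta(q)$ and $y \in M$. In particular $x \sim y$ is a low fact. Its premise, if there is one, has a derivation consisting of low facts. So $x \approx y$, which proves~\eqref{eq:star}.
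\end{proof}

Thus $\theta$ is the greatest solution on $F$. To find it by binary search we need a bound on its values. Let $W \geq 1$ bound all numbers that occur in candidates. We claim that $\theta(p) \leq |Q| \cdot W$ for all $p \in F$.

Otherwise one of the $|Q|$ intervals $(jW, (j+1)W]$ with $0 \leq j < |Q|$ contains no threshold, while some finite threshold lies above it. Call $p \in F$ \emph{high} if $\theta(p) > (j+1)W$. If $p$ is high in~\eqref{eq:push}, then so is $p'$. If $p$ is high in~\eqref{eq:cand}, then $\theta(p) > n$, so $\theta(q) \geq \theta(p) - W > jW$ and $q$ is high as well. Hence adding $1$ to the values of all high states gives another solution, contradicting Claim~\ref{cl:greatest}. \qed

\section{Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

Let $\mathcal{S}$ be a set of max-atoms over $v \geq 1$ variables, whose constants have absolute value at most $W \geq 1$. Let $B = vW$.

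If $\mathcal{S}$ has a solution, then it has one with values in $\{1,\ldots,B\}$ (compare~\cite{BNR10}). To see this, suppose that two consecutive values of a solution differ by more than $W$. Lower all values above this gap by the same amount, so that the gap becomes $W$. Consider an atom $x \leq \max(y,z)+k$. It is unaffected if $x$ and $\max(y,z)$ are on the same side of the gap. It still holds if only $\max(y,z)$ is above the gap. The remaining case cannot occur in a solution. After closing all large gaps, we translate the solution so that its least value is $1$.

\subsection{The construction}

We start with binary updates and a large stack alphabet. The states are $s$ and $t$, three states $p_x, q_x, b_x$ for each variable $x$, and three states $\ell_c, g_c, r_c$ for each atom $c$. For each variable $x$ we add
\[
\text{counter transitions } (p_x,-B,b_x),\ (q_x,-B,b_x) \quad \text{and pushes } (s,a_x,p_x),\ (t,a_x,q_x).
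\]
For each atom $c$ of the form $x \leq \max(y,z)+k$ we add counter transitions $(p_x,-k,\ell_c)$ and $(q_x,-k,r_c)$, and pushes
\[
(\ell_c,a_c,p_y), \quad (g_c,a_c,q_y), \qquad (g_c,a'_c,p_z), \quad (r_c,a'_c,q_z).
\]
The symbols $a_x$, $a_c$ and $a'_c$ are pairwise distinct.

\begin{claim}
If $\mathcal{S}$ has no solution, then $s(0) \sim t(0)$.
\end{claim}

\begin{proof}
Let $h(x)$ be the least $n$ with $p_x(n) \sim q_x(n)$. It exists thanks to the state $b_x$. Take an atom $c$ of the form $x \leq \max(y,z)+k$, and let $n \geq 0$ satisfy $n-k \geq \max(h(y),h(z))$. By (R1) and (R3),
\[
p_x(n) \sim \ell_c(n-k) \sim g_c(n-k) \sim r_c(n-k) \sim q_x(n).
\]
Thus $h(x) \leq \max(0, \max(h(y),h(z)) + k)$. If all values of $h$ were positive, then $h$ would solve $\mathcal{S}$. So $h(x) = 0$ for some $x$, and (R3) with the symbol $a_x$ gives $s(0) \sim t(0)$.
\end{proof}

\begin{claim}
If $\mathcal{S}$ has a solution, then $s(0) \not\sim t(0)$.
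\end{claim}

\begin{proof}
Let $u$ be a solution with values in $\{1,\ldots,B\}$. We define an equivalence on points that is closed under the rules and separates $s(0)$ from $t(0)$. Below, $c$ always denotes an atom $x \leq \max(y,z)+k$.

We divide the states into \emph{groups}, each with a \emph{bar}. The states $s$ and $t$ form a group with bar $1$. The group of a variable $x$ has bar $u(x)$. It consists of $p_x$, $q_x$, $b_x$, and the states $\ell_c, g_c, r_c$ of the atoms with left-hand side $x$.

The \emph{height} of a point with counter value $n$ is $n+B$ in the state $b_x$, it is $n+k$ in the states $\ell_c, g_c, r_c$, and it is $n$ in all other states. The states $s, p_x, b_x, \ell_c$ are on the \emph{left side}, and $t, q_x, r_c$ are on the \emph{right side}. The state $g_c$ is on the left side if $u(y) \leq u(z)$, and on the right side otherwise.

Two points are related by $\equiv$ if they have the same group and the same height, and either they are on the same side or their height is at least the bar. This is an equivalence, so it is closed under (R0) and (R2). Counter transitions preserve the group and the height. They also preserve the side, except between $q_x$ and $b_x$, where the height is at least $B \geq u(x)$. So $\equiv$ is closed under (R1).

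Now consider (R3). Each stack symbol is pushed by exactly two transitions, which lead to $p_w$ and $q_w$ for some variable $w$. A premise in which both points have the same state forces equal counter values, and then the conclusion is trivial. Up to symmetry, any other premise is $p_w(n) \equiv q_w(n)$ with $n \geq u(w)$. There are three cases.
\begin{itemize}
\item For the symbol $a_w$ we need $s(n) \equiv t(n)$. This holds as $n \geq 1$.
\item For $a_c$ we have $w = y$, and we need $\ell_c(n) \equiv g_c(n)$. This is clear if $g_c$ is on the left side. Otherwise $u(y) > u(z)$, and the height is $n+k \geq u(y)+k \geq u(x)$.
\item For $a'_c$ we have $w = z$, and we need $g_c(n) \equiv r_c(n)$. This is clear if $g_c$ is on the right side. Otherwise $u(z) \geq u(y)$, and the height is $n+k \geq u(z)+k \geq u(x)$.
\end{itemize}
Hence $\sim$ is contained in $\equiv$, and $s(0) \not\equiv t(0)$.
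\end{proof}

\subsection{Unit updates and two stack symbols}

We remove large updates by the usual doubling with the stack. By bidirectedness it suffices to treat counter transitions $(p,z,q)$ with $z > 0$. Replace each of them by a path of fresh states whose updates are the powers of two in the binary expansion of $z$. This does not change $\sim$ on the old states.

Add states $\alpha_0, \beta_0$ and the counter transition $(\alpha_0,1,\beta_0)$. For each further power $2^{i+1}$ up to the largest one used, add states $\alpha_{i+1}, \gamma_{i+1}, \beta_{i+1}$ and pushes
\[
(\alpha_{i+1},f_i,\alpha_i), \quad (\gamma_{i+1},f_i,\beta_i), \qquad (\gamma_{i+1},f'_i,\alpha_i), \quad (\beta_{i+1},f'_i,\beta_i)
\]
with fresh symbols $f_i, f'_i$. By induction on $i$, the only facts between points with states in $\{\alpha_i,\beta_i\}$ are the trivial ones, the facts $\alpha_i(n) \sim \beta_i(n+2^i)$, and their converses. Now replace each counter transition $(p,2^i,q)$ outside this gadget by pushes $(p,f,\alpha_i)$ and $(q,f,\beta_i)$ with a fresh symbol $f$. The nontrivial conclusions of (R3) for $f$ are exactly the conclusions of (R1) for the removed transition and its opposite. So $\sim$ is again unchanged on the old states.

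Finally, encode the stack symbols by distinct binary words of equal length. Replace each push by a path of fresh states that pushes the code of its symbol. A run that enters such a path either traverses it, pushing or popping one whole code, or comes back to the configuration from which it entered. Thus reachability between the old states is preserved. All three transformations take polynomial time. \qed

\section{Future research}\label{sec:future}

\paragraph*{Fewer games}
By Theorem~\ref{thm:equivalence}, any algorithm for mean-payoff games yields one for bidirected $D_k \odot D_1$ reachability with polynomial overhead, and conversely. We have not tried to optimise this overhead. Our algorithm computes the greatest solutions of $O(|Q|^2)$ max-systems with $O(|Q|^2)$ variables each. For program analysis it would be useful to know whether a few systems with $O(|Q|)$ variables suffice.

\paragraph*{Additional integer counters}
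One may add counters that are allowed to become negative. Then the runs between two low points can have many effects on the new counters, and these effects form cosets that grow with the value of the nonnegative counter. We do not know whether reachability in this extension is still equivalent to mean-payoff games.

\end{document}
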